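\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage{hyperref}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Prismhat}{\widehat{\Prism}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\fib}{\mathrm{fib}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the syntomic complexes of $\bZ/p^n$}
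\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Antieau, Krause, and Nikolaus announced in~\cite{ann}, and proved in~\cite{akn},
that the higher $p$-adic $\K$-groups of $\bZ/p^n$, and of every finite chain
ring, are the cohomology groups of explicit three-term complexes of finite free
$\bZ_p$-modules. This note gives a short proof of their theorem. The proof also
yields closed formulas for the differentials, in terms of power series in one
variable.

Throughout, $p$ is any prime, $K$ is a finite extension of $\bQ_p$ with
uniformizer $\varpi$ and residue field $\bF_q$, where $q=p^f$, and
$R=\Oscr_K/\varpi^n$ with $n\geq1$. Put $W=W(\bF_q)$ and $K_0=W[1/p]$. Let
$E\in W[z]$ be the minimal polynomial of $\varpi$ over $K_0$, multiplied by a
unit so that $E(0)=p$. Thus $R=W[z]/(E,z^n)$. On polynomials and power series,
$\varphi$ acts by the Witt vector Frobenius on coefficients and raises each of
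the variables $z$, $z_l$, $u$ to the $p$th power. We write $a_+=\max(a,0)$.

\section{History}

The case $n=1$ is Quillen's computation for finite fields~\cite{quillen}, which
also accounts for the prime-to-$p$ part of $\K_*(R)$. Hesselholt and
Madsen~\cite{hm} treated the rings $\bF_q[z]/z^n$. Brun~\cite{brun} and
Angeltveit~\cite{angeltveit} used filtrations to reach $\bZ/p^n$ in low degrees.

In general, $\K_r(R;\bZ_p)\cong\TC_r(R;\bZ_p)$ for $r\geq0$ as a consequence
of~\cite{dgm}. Bhatt, Morrow, and Scholze~\cite{bms2} filter $\TC(R;\bZ_p)$ with
graded pieces $\bZ_p(i)(R)[2i]$, so the problem is to compute the syntomic
complexes $\bZ_p(i)(R)$. The main theorem of~\cite{ann} does this by a complex
with terms of ranks $f(in-1)$, $2f(in-1)$, and $f(in-1)$. Its method is descent
from the rings $W[[z_0,\ldots,z_s]]$, in the manner of
Krause--Nikolaus~\cite{kn} and Liu--Wang~\cite{lw}.

The proof in~\cite{akn} has three substantial ingredients. The first is
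prismatic cohomology relative to $\delta$-rings, developed in the companion
paper~\cite{delta}. The second is a filtered version of that theory, which
bounds the size of the complex by degeneration to Sulyma's
calculation~\cite{sulyma} for $\bF_q[z]/z^n$. The third is a description of
prismatic envelopes by recursively constructed generators and relations. The
connection in the final complex is extracted from the envelope in two variables.

Krause and Senger~\cite{ks} used this complex to determine which even
$\K$-groups of $\bZ/p^n$ vanish. Related two-term complexes compute the
cohomology of prismatic crystals on $\Oscr_K$. Gros, Le Stum, and
Quir\'os~\cite{glq} construct one for $W[\zeta_p]$ by $q$-calculus. Du and
Zhao~\cite{dz} allow any $K$ for odd $p$, with a group of cocycles as the second
term.

\section{New results}\label{sec:results}

Define $\mu$ and $c_0,c_1,\ldots$ in $K_0[[z]]$ by
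\[
  \mu=\prod_{r\geq1}\frac{\varphi^r(E)}{p},\qquad
  \Escr_z(T)=\exp\Bigg(\sum_{r\geq0}\frac{E^{p^r}}{\varphi^r(E)}\,
  \frac{T^{p^r}}{p^r}\Bigg)=\sum_{m\geq0}c_m(z)T^m.
\]
Each $c_m(0)$ is a positive rational number, so $c_m$ is invertible. Let
$\nabla$ be the $K_0$-linear, $z$-adically continuous operator on $K_0[[z]]$
with
\[
  \nabla(1)=0,\qquad \nabla(z^m)=\frac{c_{m-1}}{c_m}\,z^{m-1}\quad(m\geq1).
\]
Fix $i\geq1$ and set $\psi=1-p^{-i}\varphi$. Being triangular, $\nabla$ induces
an isomorphism $zK_0[z]/z^{in}\to K_0[z]/z^{in-1}$. For $j\in\bZ$ and $w\geq0$,
put
\[
  v_{j,w}=\mu^i\,E^{(j-\lfloor w/n\rfloor)_+}\,c_{\lfloor w/n\rfloor}\,z^w,
\]
and define lattices
\[
  X_j=\bigoplus_{w=1}^{in-1}Wv_{j,w}\subset zK_0[z]/z^{in},\qquad
  Y_j=\bigoplus_{w=0}^{in-2}Wv_{j,w}\subset K_0[z]/z^{in-1}.
\]
Each is free of rank $f(in-1)$ over $\bZ_p$.

\begin{theorem}\label{thm:main}
  For all $K$ and all $n,i\geq1$, the formulas
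  \[
    \syn_0(x)=(\psi x,\nabla x),\qquad
    \syn_1(x,y)=\nabla x-\nabla\psi\nabla^{-1}y
  \]
  define a cochain complex
  \[
    X_i\xrightarrow{\ \syn_0\ }X_0\oplus Y_{i-1}\xrightarrow{\ \syn_1\ }Y_0
  \]
  in degrees $0,1,2$, and this complex is quasi-isomorphic to
  $\bZ_p(i)(\Oscr_K/\varpi^n)$. Its terms are free $\bZ_p$-modules of ranks
  $f(in-1)$, $2f(in-1)$, and $f(in-1)$.
\end{theorem}

This is~\cite[Thm.~2.1]{ann}, with the complex written out. The effectivity
statement of~\cite{ann} and its extension of Angeltveit's formula can be read
off.

\begin{corollary}
  Let $\nu$ be the $p$-adic valuation of $(in-1)!/(i-1)!$.
  \begin{enumerate}
    \item[(a)] The cohomology of $\bZ_p(i)(R)$ lies in degrees $1$ and $2$ and is
      killed by $p^{\nu+i(n-1)}$. One has $\#\Hh^1/\#\Hh^2=q^{i(n-1)}$.
    \item[(b)] $\K_{2i-1}(R;\bZ_p)\cong\Hh^1$, and $\K_{2i-2}(R;\bZ_p)\cong\Hh^2$
      if $i\geq2$.
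    \item[(c)] The matrices $\syn_0$ and $\syn_1$ and their elementary divisors
      are effectively computable.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Since $\nabla$ is injective, the complex is quasi-isomorphic to
  $Y_{i-1}/\nabla X_i\to Y_0/\nabla X_0$ in degrees $1$ and $2$. By
  Lemma~\ref{lem:basis} below, $m!\,c_m(0)$ is a $p$-adic unit. Up to units, the
  $w$th diagonal entry of $\nabla\colon X_0\to Y_0$ is therefore $n$ if $n\mid w$
  and $w$ otherwise. For $\nabla\colon X_i\to Y_{i-1}$ it is $n$ if $n\mid w$ and
  $pw$ otherwise. The cokernels have $W$-lengths $\nu$ and $\nu+i(n-1)$, which
  gives (a). The spectral sequence of~\cite{bms2} then has no room for
  differentials or extensions in positive degrees, which gives (b).

  In the bases $v_{j,w}$, the matrices of $\nabla$, $\nabla^{-1}$, the identity,
  and the semilinear map $\varphi$ have entries that are explicit polynomials
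  over $\bQ$ in the coefficients of $E$ and their Frobenius conjugates. After a
  $\bZ_p$-basis of $W$ is chosen, $\syn_0$ and $\syn_1$ can thus be computed to
  any precision. By (a), their reductions modulo $p^{\nu+i(n-1)+1}$ determine
  their elementary divisors.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:envelopes}
and~\ref{sec:matrices}. It uses no result of~\cite{ann,akn,delta}, and it
replaces the three ingredients above as follows. Ordinary quasisyntomic descent
and one chain homotopy take the place of the theory relative to $\delta$-rings.
All envelopes are embedded in power series rings over $K_0$, so the extra
filtration is just the order of vanishing, and no calculation for
$\bF_q[z]/z^n$ is needed. Finally, the series $\Escr$ supplies bases of all the
envelopes at once. We never need their full multiplication tables, because the
cosimplicial maps can be read from a generating function.

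The outline is still that of~\cite{ann,akn}. The cosimplicial envelopes, the use
of a normalized generator of the Breuil--Kisin twist, the truncation at $in$,
and the definition of a connection by extracting one coefficient all appear
there. The auxiliary variable $u$ below is an elementary form of their
degeneration. The series $\mu$ is the Frobenius of Kisin's
$\lambda$~\cite{kisin}. Our bases are $p$-typical analogues of the $q$-divided
powers that Pridham~\cite{pridham} obtains from $\lambda$-operations, with
$\Escr$ in the role of the $q$-exponential. Operators of the form
$z^m\mapsto s(m)z^{m-1}$ go back to Ward~\cite{ward}, and Devalapurkar and
Misterka~\cite{dm} prove Poincar\'e lemmas for a class of them. What is new here,
to our knowledge, is the use of $\Escr$ over the Breuil--Kisin prism, the
resulting formula for $\nabla$, and the shorter proof.

\section{Computations}

As an illustration, we compute $\bZ_2(2)(\bZ/4)$ by hand. Take $p=n=i=2$ and
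$E=2+z$. Then $\mu^2\equiv1+z^2$ modulo $z^4$, while $c_0=c_1=1$,
$c_2=\frac32+z+\cdots$, and $c_3=\frac76+\cdots$. Modulo $z^3$,
\[
  \nabla z=1,\qquad \nabla z^2=\tfrac23z-\tfrac49z^2,\qquad
  \nabla z^3=\tfrac97z^2.
\]
The lattices $X_0$ and $Y_0$ are spanned by the monomials, so
$Y_0/\nabla X_0\cong\bZ/2$. The bases of $X_2$ and $Y_1$ are
\[
  (4z+4z^2+5z^3,\ 2z^2+z^3,\ 2z^3)\quad\text{and}\quad(2+z+2z^2,\ 2z+z^2,\ z^2),
\]
and in these bases
\[
  \nabla=\begin{pmatrix}2&0&0\\ 1/3&2/3&0\\ 20/63&-17/63&18/7\end{pmatrix}.
\]
Hence $Y_1/\nabla X_2\cong\bZ/8$, generated by $y=2+z+2z^2$. We find
$\nabla^{-1}y=2z+\frac32z^2+\frac{56}{27}z^3$ and
$\psi\nabla^{-1}y=2z+z^2+\frac{56}{27}z^3\in X_0$. The map $\bZ/8\to\bZ/2$ is
therefore zero, and
\[
  \K_3(\bZ/4;\bZ_2)\cong\bZ/8,\qquad \K_2(\bZ/4;\bZ_2)\cong\bZ/2,
\]
in agreement with the machine computation in~\cite{ann}.

\section{Prismatic envelopes and descent}\label{sec:envelopes}

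We use the following general facts. The notation $A\{x/\xi\}$ means the
uncompleted $\delta$-ring obtained from $A$ by freely adjoining elements $y_l$
with $\xi y_l=x_l$. For $m=(m_0,\ldots,m_s)\in\bN^{s+1}$, put $|m|=\sum m_l$.

\begin{enumerate}
  \item[(A)] If $A$ is a $p$-torsion-free $\delta$-ring and $x_0,\ldots,x_s$ is
    a regular sequence in $A/p$, then $A\{\varphi(x)/p\}$ is the divided power
    envelope $A[x_l^k/k!]\subset A[1/p]$~\cite[Cor.~2.39]{bs}.

  \item[(B)] (Dwork's lemma.) Let $A$ be a $p$-torsion-free $\delta$-ring over
    $\bZ_{(p)}$. If $g_0,g_1,\ldots\in A$ satisfy
    $g_r\equiv\varphi(g_{r-1})\bmod p^r$, then $\exp(\sum_rg_rT^{p^r}/p^r)$ lies
    in $A[[T]]$. Indeed, $(g_r)$ is the ghost vector of a Witt vector $(a_r)$,
    and the series is the product of the Artin--Hasse exponentials of the
    $a_rT^{p^r}$; see~\cite[\S17]{haz}.

  \item[(C)] Let $(A,(\xi))$ be a perfect prism, let $x_0,\ldots,x_s\in A$ be a
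    regular sequence in $A/\xi$, and suppose that $p$ is nilpotent in
    $S=A/(\xi,x)$. Then $S$ is quasiregular semiperfectoid, and its initial prism
    $(\Prism_S,I)$ is the $(p,\xi)$-completion of
    $A\{x/\xi\}$~\cite[Prop.~7.2, Ex.~7.9, Prop.~7.10]{bs}. We twist the
    $A$-algebra structure by $\varphi^{-1}$, so that
    \[
      \Prism_S=A\{\varphi(x)/\varphi(\xi)\}^\wedge,\qquad I=(\varphi(\xi)).
    \]
    The Nygaard filtration is $\N^j\Prism_S=\varphi^{-1}(I^j)$. There is a natural
    isomorphism $\Prism_S/\N^1\cong S$, which is $A$-linear, and $\N^j/\N^{j+1}$
    is a free $S$-module of rank $\#\{m\in\bN^{s+1}:|m|\leq j\}$. Indeed,
    by~\cite[Thm.~12.2]{bs} it is the $j$th stage of the conjugate filtration,
    whose graded pieces are the divided powers of $S^{s+1}$ by the Hodge--Tate
    comparison.

  \item[(D)] Every prism $(A,I)$ has an invertible module $A\{1\}$ with a
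    Frobenius isomorphism $\varphi^*A\{1\}\cong I^{-1}A\{1\}$, compatibly with
    base change. For $(\bZ_p,(p))$ there is a generator $t$ with
    $\varphi(t)=t/p$~\cite[\S\S2.5--2.6]{bl}.

  \item[(E)] The functor $\bZ_p(i)$ satisfies quasisyntomic descent. For
    quasiregular semiperfectoid $S$, it is the fiber of
    $\mathrm{can}-\varphi\colon\N^i\Prismhat_S\{i\}\to\Prismhat_S\{i\}$, where the
    prism $\Prismhat_S$ is the Nygaard completion of $\Prism_S$;
    see~\cite[\S7.4]{bms2}, \cite[Thm.~13.1]{bs}, and~\cite[\S7.4]{bl}.
\end{enumerate}

Consider the cosimplicial rings
\[
  P^s=W[z_0,\ldots,z_s],\qquad
  P^s_\infty=W[z_0^{1/p^\infty},\ldots,z_s^{1/p^\infty}],\qquad
  V^s=K_0[[z_0,\ldots,z_s]],
\]
on which $\sigma\colon[s]\to[s']$ acts by the substitution
$z_l\mapsto z_{\sigma(l)}$. Put $x_0=z_0^n$ and $x_l=z_l-z_{l-1}$ for
$1\leq l\leq s$. The rings
\[
  S^s=P^s_\infty/(E(z_0),x_0,\ldots,x_s)=R\otimes_{P^s}P^s_\infty
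\]
form the \v{C}ech nerve of the quasisyntomic cover
$R\to R[\varpi^{1/p^\infty}]$. Fact (C) applies to $S^s$, with $A$ the
$(p,z_0)$-completion of $P^s_\infty$ and $\xi=E(z_0)$. We omit the superscript
$s$ while it is fixed.

\subsection{A basis}

To obtain a graded envelope, we first replace the variable of $E$ by an
independent variable $u$ of degree $0$; each $z_l$ has degree $1$. Put
\[
  \Lambda=W[[u]],\qquad
  B=\Lambda[z_0,\ldots,z_s]\{\varphi(x)/\varphi(E(u))\},
\]
with adjoined elements $y_0,\ldots,y_s$. Define
$\beta_m\in K_0[[u]][z_0,\ldots,z_s]$ by
\begin{equation}\label{eq:gen}
  \sum_{m\in\bN^{s+1}}\beta_m\,T_0^{m_0}\cdots T_s^{m_s}
  =\Escr_u(z_0^nT_0)\prod_{l=1}^s\frac{\Escr_u(z_lT_l)}{\Escr_u(z_{l-1}T_l)}.
\end{equation}
It is homogeneous of degree $nm_0+m_1+\cdots+m_s$.

\begin{lemma}\label{lem:basis}
  The ring $B$ embeds in $K_0[[u]][z_0,\ldots,z_s]$, and the elements
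  $z_0^a\beta_m$ with $0\leq a<n$ form a $\Lambda$-basis of $B$. Moreover,
  $\varphi(\beta_m)\in\varphi(E(u))^{|m|}B$, and $k!\,c_k(0)\equiv1\bmod p$ for
  all $k$.
\end{lemma}

\begin{proof}
  In this proof $E$ means $E(u)$. Give $\delta^r(y_l)$ the degree
  $p^{r+1}\deg x_l$. Since $\delta$ multiplies degrees by $p$, the relations of
  $B$ are homogeneous. Each graded piece $B_w$ is a finitely generated
  $\Lambda$-module. The ring $P$ is free over $W[x_0,\ldots,x_s]$ on the $z_0^a$
  with $0\leq a<n$. So by (A), $B/u=P\{\varphi(x)/p\}$ has the $W$-basis
  \begin{equation}\label{eq:pd}
    z_0^a\prod_l x_l^{m_l}/m_l!\qquad(0\leq a<n,\ m\in\bN^{s+1}).
  \end{equation}
  By Nakayama's lemma, $B_w$ is generated by as many elements as there are
  monomials of degree $w$. Its image under the $\delta$-map
  $B\to K_0[[u]][z_0,\ldots,z_s]$ contains all these monomials. Comparing ranks,
  we see that $B_w$ is free and that the map is injective.

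  For each $0\leq l\leq s$, the $l$th factor of~\eqref{eq:gen} is
  $\exp(\sum_rg_rT_l^{p^r}/p^r)$ with $g_r=E^{p^r}\varphi^r(x_l)/\varphi^r(E)$.
  Here $g_0=x_l$, and for $r\geq1$,
  \[
    g_r=E^{p^r}\varphi^{r-1}(y_l),\qquad
    \varphi(g_{r-1})=\varphi(E)^{p^{r-1}}\varphi^{r-1}(y_l).
  \]
  These are congruent modulo $p^r$ because $E^p\equiv\varphi(E)\bmod p$. So
  $\beta_m\in B$ by (B). Applying $\varphi$ to the coefficients of the same factor
  and replacing $T_l$ by $T_l/\varphi(E)$ gives
  $\exp(\sum_r\varphi^r(y_l)T_l^{p^r}/p^r)$. This also has coefficients in $B$ by
  (B), which proves the claim about $\varphi(\beta_m)$.

  At $u=0$, the $l$th factor becomes
  \[
    \exp(x_lT_l)\prod_{r\geq1}\exp\big(p^{p^r-r}h_rT_l^{p^r}\big),
    \qquad h_r=\varphi^r(x_l)/p.
  \]
  The polynomial $\varphi^r(x_l)-x_l^{p^r}$ is divisible by both $p$ and $x_l$.
  Thus $h_r\in x_l^{p^r}/p+x_lP$ lies in the divided power ideal of $B/u$. As
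  $p^r-r\geq1$, every factor with $r\geq1$ is congruent to $1$ modulo $p$. Hence
  $z_0^a\beta_m$ is congruent to~\eqref{eq:pd} modulo $(p,u)$, and Nakayama's lemma
  shows that these elements form a basis. For $s=0$ we have
  $\beta_k=c_k(u)x_0^k$, and the congruence is the last assertion.
\end{proof}

For $j\geq0$, let $\N^jB$ be the $\Lambda$-span of the elements
\begin{equation}\label{eq:nyg}
  E(u)^{(j-|m|)_+}\,z_0^a\,\beta_m\qquad(0\leq a<n,\ m\in\bN^{s+1}).
\end{equation}
By~\eqref{eq:gen}, $z_0^n\beta_m$ is a $K_0[[u]]$-multiple of
$\beta_{m+(1,0,\ldots,0)}$, and by the lemma it is a $\Lambda$-multiple. Also,
$z_0^a\beta_m$ has degree less than $n(|m|+1)$. Therefore
\begin{equation}\label{eq:props}
  z_0\N^jB\subset\N^jB,\qquad z_0^n\N^jB\subset\N^{j+1}B,\qquad
  \deg(z_0^a\beta_m)\geq jn\ \Longrightarrow\ |m|\geq j.
\end{equation}

Now substitute $u=z_0$ in~\eqref{eq:nyg}. This gives power series in $V$, whose
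lowest homogeneous terms are obtained by substituting $u=0$ instead. Those terms
form a basis of $K_0[z_0,\ldots,z_s]$. So each element of $V$ is uniquely a
possibly infinite $K_0$-linear combination of these power series. Let
$\N^jD\subset V$ consist of the combinations with coefficients in $W$, and put
$D=\N^0D$.

\begin{lemma}\label{lem:D}
  The set $D$ is a $\delta$-subring of $V$, and
  $\varphi(\N^jD)\subset\varphi(E(z_0))^jD$. One has
  $D/\N^jD=B/(\N^jB+(u-z_0)B)$ and $D=\varprojlim_jD/\N^jD$.
\end{lemma}

\begin{proof}
  Let $\widehat B$ and $\N^j\widehat B$ be the products of the graded pieces of
  $B$ and $\N^jB$. Substitution defines a $\delta$-map
  $\pi\colon\widehat B\to V$. An element of $\N^jB$ of degree $w$ is a $W$-linear
  combination of the elements~\eqref{eq:nyg} plus $ug$, for some $g\in\N^jB$ of
  degree $w$. Write $ug=(u-z_0)g+z_0g$, where $z_0g\in\N^jB$ has degree $w+1$.
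  Working upward through the degrees, we find that every element of
  $\N^j\widehat B$ is congruent modulo $u-z_0$ to a possibly infinite $W$-linear
  combination of the elements~\eqref{eq:nyg}.

  Hence $\pi(\N^j\widehat B)=\N^jD$, and $\ker\pi=(u-z_0)\widehat B$ by
  uniqueness of expansions. The first two claims now follow from
  Lemma~\ref{lem:basis}. The third holds because $\N^jB$ contains $B_w$ for
  $w\geq jn$. Finally, the $\N^jD$ are compact for the topology of
  coefficientwise $p$-adic convergence, and their lowest terms show that they
  intersect in zero. So $D=\varprojlim D/\N^jD$ as topological groups.
\end{proof}

\subsection{Comparison with the \v{C}ech nerve}

\begin{proposition}\label{prop:compare}
  The rings $D^\bullet\subset V^\bullet$, with the ideals $(\varphi(E(z_0)))$,
  form a cosimplicial prism, and each $\N^jD^\bullet$ is a cosimplicial ideal.
  There is a map of cosimplicial prisms $D^\bullet\to\Prismhat_{S^\bullet}$
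  inducing isomorphisms
  \[
    (D^\bullet/\N^j)\otimes_{P^\bullet}P^\bullet_\infty\cong
    \Prismhat_{S^\bullet}/\N^j\qquad(j\geq0).
  \]
\end{proposition}

\begin{proof}
  Fix $s$. The $P$-module $P_\infty$ is free on the monomials $z^\alpha$ with all
  exponents in $[0,1)$. Put
  \[
    G=B/(u-z_0)\otimes_PP_\infty=\bigoplus_\alpha z^\alpha B/(u-z_0),
  \]
  and let $G_j\subset G$ be the image of $\bigoplus_\alpha z^\alpha\N^jB$. By (C),
  $\Prism_S$ is the $(p,z_0)$-completion of $G$. Since $p$ and $z_0$ are nilpotent
  in $\Prism_S/\N^j$, the map $G\to\Prism_S/\N^j$ is surjective. It kills $G_j$ by
  Lemma~\ref{lem:basis}.

  We show by induction on $j$ that its kernel is $G_j$; the case $j=0$ is trivial.
  The claim for $j$ implies that $G_j/G_{j+1}\to\N^j/\N^{j+1}$ is surjective. Both
  $E(z_0)$ and $z_0^n$ kill $G_j/G_{j+1}$, the latter by~\eqref{eq:props}. Since
  $S=\bigoplus_\alpha z^\alpha R$, the elements $E(u)^{j-|m|}\beta_m$ give
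  surjections
  \[
    \bigoplus_{|m|\leq j}S\longrightarrow G_j/G_{j+1}\longrightarrow
    \N^j\Prism_S/\N^{j+1}\Prism_S.
  \]
  By (C), the composite is an $S$-linear surjection between free modules of the
  same finite rank. It is therefore bijective, and so are both arrows. This
  proves the claim for $j+1$.

  By Lemma~\ref{lem:D}, $\N^jD$ is thus an ideal, and we obtain the stated
  isomorphism for each $s$. Passing to the limit gives inclusions
  \[
    D\subset\Prismhat_S\subset\prod_\alpha z^\alpha D\subset\prod_\alpha z^\alpha V
  \]
  of $D$-modules, with $\N^jD=D\cap\N^j\Prismhat_S$. The first inclusion is a ring
  map, and it commutes with $\varphi$ by continuity. The ring $D$ is derived
  $(p,z_0)$-complete and $\varphi(E(z_0))$ is a distinguished nonzerodivisor, so
  $D$ is a prism.

  It remains to vary $s$. Let $\sigma_*\colon\Prismhat_{S^s}\to\Prismhat_{S^{s'}}$
  be induced by $\sigma\colon[s]\to[s']$. Since $P^s_\infty/p$ is perfect, a ring
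  map $P^s_\infty\to S^{s'}$ has at most one lift to each nilpotent thickening
  $\Prism_{S^{s'}}/\N^j$. So $\sigma_*$ agrees with the substitution $\sigma$ on
  $P^s_\infty$. If $g\in D^s$ is a basis element, then $cg\in P^s$ for some
  product $c$ of factors $p$ and $\varphi^r(E(z_0))$. Thus
  $\sigma(c)\sigma_*(g)=\sigma(cg)$. As $\sigma(c)$ is a unit in $V^{s'}$, we get
  $\sigma_*(g)=\sigma(g)$, and this element lies in
  $\Prismhat_{S^{s'}}\cap V^{s'}=D^{s'}$. By continuity, the same holds for all
  $g\in D^s$. Hence $\sigma$ preserves $D$ and each $\N^jD$. It also preserves the
  prism ideal, because $\varphi(E(z_l))-\varphi(E(z_0))$ lies in the ideal
  generated by the $\varphi(x_k)=\varphi(E(z_0))y_k$.
\end{proof}

\begin{lemma}\label{lem:twist}
  There is an isomorphism of cosimplicial $D^\bullet$-modules from
  $D^\bullet\{i\}$ to $\mu(z_0)^iD^\bullet\subset V^\bullet$ that carries the
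  Frobenius to $p^{-i}\varphi$.
\end{lemma}

\begin{proof}
  Consider the prism $(W[[z]],(\varphi(E)))$. Choose a generator $t$ of its twist
  that reduces at $z=0$ to the generator in (D). Then
  $\varphi(t)=\eta t/\varphi(E)$ with $\eta\in1+zW[[z]]$. After multiplying $t$ by
  $\prod_{r\geq0}\varphi^r(\eta)$, we may assume that $\eta=1$.

  Let $t_l\in D^s\{1\}$ be the image of $t$ under $z\mapsto z_l$, and put
  $\epsilon_l=t_l/\mu(z_l)\in D^s\{1\}\otimes_{D^s}V^s$. Since
  $\varphi(\mu)=p\mu/\varphi(E)$, we have $\varphi(\epsilon_l)=\epsilon_l/p$. The
  ratio $\epsilon_l/\epsilon_0\in V^s$ is fixed by $\varphi$, so it is constant.
  Setting all variables equal shows that it is $1$. Thus $\epsilon_0$ is preserved
  by all cosimplicial maps. Since $D^s\{i\}=\mu(z_0)^iD^s\epsilon_0^i$, division by
  $\epsilon_0^i$ is the required isomorphism.
\end{proof}

\subsection{Removing the roots}

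We regard a cosimplicial abelian group as a complex with differential
$d=\sum(-1)^kd^k$. The codegeneracies are denoted $\sigma^l$.

\begin{lemma}\label{lem:homotopy}
  For every cosimplicial $P^\bullet$-module $M^\bullet$, the inclusion
  $M^\bullet\to M^\bullet\otimes_{P^\bullet}P^\bullet_\infty$ is a chain homotopy
  equivalence, naturally in $M^\bullet$.
\end{lemma}

\begin{proof}
  Let $\rho_l$ be the projection of
  $M^s\otimes_{P^s}P^s_\infty=\bigoplus_\alpha z^\alpha M^s$ onto the summands with
  $\alpha_0=\cdots=\alpha_{l-1}=0$. Then $\rho_0$ is the identity and $\rho_{s+1}$
  is a retraction onto $M^s$. We have $\rho_{l+1}d^k=d^k\rho_l$ for $k\leq l$ and
  $\rho_{l+1}d^k=d^k\rho_{l+1}$ for $k>l$. In particular, the retraction is a
  chain map.

  Define $h=\sum_{l=0}^s(-1)^l\sigma^l\rho_{l+1}$ from degree $s+1$ to degree $s$.
  In the sum $hd=\sum_{l,k}(-1)^{l+k}\sigma^l\rho_{l+1}d^k$, the terms with $k=l$
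  and $k=l+1$ contribute $\rho_l-\rho_{l+1}$. The other terms are
  $(-1)^{l+k}d^k\sigma^{l-1}\rho_l$ for $k<l$ and
  $(-1)^{l+k}d^{k-1}\sigma^l\rho_{l+1}$ for $k>l+1$, and they add up to $-dh$.
  Hence $dh+hd=1-\rho_{s+1}$.
\end{proof}

Put $M_j^\bullet=\mu(z_0)^i\,\N^jD^\bullet\subset V^\bullet$. By
Lemma~\ref{lem:D}, $p^{-i}\varphi$ maps $M_i^\bullet$ to $M_0^\bullet$. By
Proposition~\ref{prop:compare} and Lemma~\ref{lem:twist}, the map
$M_j^\bullet\to\N^j\Prismhat_{S^\bullet}\{i\}$ is the inverse limit over $k$ of
the inclusions in Lemma~\ref{lem:homotopy} for $M_j^\bullet/M_k^\bullet$. The
homotopies are natural, so this map is again a chain homotopy equivalence. For
$j=i$ and $j=0$, these maps commute with $\mathrm{can}$ and with Frobenius,
because they come from a map of prisms. Fact (E) now gives
\begin{equation}\label{eq:descent}
  \bZ_p(i)(R)\simeq\fib\big(\psi\colon M_i^\bullet\to M_0^\bullet\big).
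\end{equation}

\section{The syntomic matrices}\label{sec:matrices}

Write $\F^w$ for the series in $V^s$, or in $M_j^s$, that vanish to order at
least $w$ at the origin. The cosimplicial maps preserve $\F^w$, and
$\varphi(\F^w)\subset\F^{pw}$.

By~\eqref{eq:props}, $\F^{in}M_i^s=\F^{in}M_0^s$. On this group $\psi$ is
bijective, with inverse $\sum_{r\geq0}(p^{-i}\varphi)^r$. On constant terms,
$\psi$ is the map $p^iW\to W$ given by $p^ia\mapsto p^ia-\varphi(a)$, which is
bijective since $i\geq1$. Let $C_j$ be the normalized cochain complex of
$\F^1M_j^\bullet/\F^{in}M_j^\bullet$, that is, the intersection of the kernels
of the codegeneracies. Then~\eqref{eq:descent} becomes
\begin{equation}\label{eq:finite}
  \bZ_p(i)(R)\simeq\fib(\psi\colon C_i\to C_0).
\end{equation}

Let $[m_1|\cdots|m_s]\in V^s$ denote $\beta_{(0,m_1,\ldots,m_s)}$ evaluated at
$u=z_0$. Writing $w=a+nm_0$, the basis of $M_j^s$ coming from~\eqref{eq:nyg} is
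\begin{equation}\label{eq:bar}
  v_{j-k,w}(z_0)\,[m_1|\cdots|m_s],\qquad w\geq0,\quad k=m_1+\cdots+m_s.
\end{equation}
This element has order $w+k$. By~\eqref{eq:gen}, the codegeneracy that identifies
$z_{l-1}$ with $z_l$ kills it if $m_l>0$, and deletes the $l$th entry if $m_l=0$.
So $C_j^s$ is the free $W$-module on the elements~\eqref{eq:bar} with all
$m_l\geq1$ and $1\leq w+k<in$. In particular, $C_j^0=X_j$, and taking the
coefficient of $[1]$ defines a surjection $\theta\colon C_j^1\to Y_{j-1}$.

\begin{proposition}\label{prop:poincare}
  For $j\geq0$, one has $\theta d=\nabla$ on $X_j$. The complex $C_j$ is exact in
  degrees $\geq2$, and $\theta$ maps its $1$-cocycles isomorphically onto
  $Y_{j-1}$.
\end{proposition}

\begin{proof}
  Comparing coefficients in
  $\Escr_{z_0}(z_1T)=\Escr_{z_0}(z_0T)\sum_k[k]T^k$ gives the Taylor formula
  \begin{equation}\label{eq:taylor}
    z_1^w=\sum_{k=0}^w\frac{c_{w-k}(z_0)}{c_w(z_0)}\,z_0^{w-k}\,[k].
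  \end{equation}
  Since $dg=g(z_1)-g(z_0)$ in degree $0$, the term $k=1$ shows that
  $\theta d=\nabla$. So the identity and $\theta$ define a surjection from $C_j$
  to the two-term complex $\nabla\colon X_j\to Y_{j-1}$. Its kernel $J$ is spanned
  by the basis elements with $k\geq2$. It suffices to prove that $J$ is acyclic:
  the surjection is then a quasi-isomorphism that is the identity in degree $0$,
  so it is bijective on $1$-cocycles.

  Pass to the associated graded of $J$ for the finite filtration $\F$. This
  replaces each basis element by its lowest term. Thus $v_{j-k,w}(z_0)$ becomes a
  constant multiple of $z_0^w$, and the brackets are now formed with the series
  $\Escr_0$, whose coefficients are constants. For $1\leq l\leq s$, the identity
  \[
    \frac{\Escr_0(z_{l+1}T)}{\Escr_0(z_{l-1}T)}=
    \frac{\Escr_0(z_lT)}{\Escr_0(z_{l-1}T)}\cdot
    \frac{\Escr_0(z_{l+1}T)}{\Escr_0(z_lT)}
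  \]
  shows that $d^l$ replaces the entry $m_l$ by the sum of all pairs $a|b$ with
  $a+b=m_l$. The coface $d^{s+1}$ appends an entry $0$. The coface $d^0$ prepends
  an entry $0$ and replaces $z_0^w$ by $z_1^w$. By~\eqref{eq:taylor}, this last
  replacement only adds terms with larger $k$.

  We may therefore filter once more, by $k$; this filtration is also finite. The
  terms with a zero entry cancel in pairs. The remaining differential fixes $w$
  and $k$ and is given by
  \[
    [m_1|\cdots|m_s]\longmapsto\sum_{l=1}^s(-1)^l
    \sum_{\substack{a+b=m_l\\ a,b\geq1}}
    [m_1|\cdots|m_{l-1}|a|b|m_{l+1}|\cdots|m_s].
  \]
  Record $(m_1,\ldots,m_s)$ by its set of proper partial sums, a subset of
  $\{1,\ldots,k-1\}$. Up to a shift and an overall sign, the complex for fixed $w$
  and $k$ is then the augmented cochain complex, over $W$, of the simplex with
  vertex set $\{1,\ldots,k-1\}$. For $k\geq2$ this simplex is nonempty, so the
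  complex is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:poincare}, the inclusion $\tau^{\leq1}C_j\to C_j$ is a
  quasi-isomorphism, and $\tau^{\leq1}C_j$ is isomorphic to
  $\nabla\colon X_j\to Y_{j-1}$. Note that $Y_{-1}=Y_0$. The chain map
  $\psi\colon C_i\to C_0$ therefore restricts to a commutative square of
  $\bZ_p$-linear maps
  \[
    \begin{array}{ccc}
      X_i&\xrightarrow{\ \nabla\ }&Y_{i-1}\\[2pt]
      {\scriptstyle\psi}\big\downarrow\ &&\ \big\downarrow{\scriptstyle\psi'}\\[2pt]
      X_0&\xrightarrow{\ \nabla\ }&Y_0,
    \end{array}
  \]
  whose total fiber is $\bZ_p(i)(R)$ by~\eqref{eq:finite}. The horizontal maps
  become isomorphisms after inverting $p$, so $\psi'=\nabla\psi\nabla^{-1}$. The
  total complex of the square is the complex in the theorem.
\end{proof}

\end{document}
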